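\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\kk{\Bbbk}
\def\RR{\mathbb{R}}
\def\d{\partial}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\O{\mathcal{O}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\W{\mathcal{W}}
\def\Bar{\mathcal{B}}
\def\BV{\mathsf{BV}}
\def\Hycomm{\mathsf{Hycomm}}
\def\Gerst{\mathsf{Gerst}}
\def\Grav{\mathsf{Grav}}
\def\Com{\mathsf{Com}}
\def\PP{\mathrm{PP}}
\def\pp{\mathsf{p}}
\def\ac{\text{!`}}
\def\rt{\mathrm{root}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
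\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Hypercommutative operads as homotopy quotients\\ by compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the homotopy quotient by $G$ of the operad of $G$-framed little discs in $V$, for every compact Lie group $G$ and every oriented representation $V$ of dimension at least two. This covers the framed little $N$-discs operad modulo $SO(N)$ for all $N\geq 2$. The quotient is formal over a field if and only if the field has characteristic zero.

In characteristic zero we describe its homology operad and give a quasi-isomorphism explicitly, as a sum over trees. For $G=SO(2)$ this is the map $\Hycomm\to\BV/\Delta$ of Khoroshkin, Markarian and Shadrin.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

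This paper determines what an algebra over a framed little discs operad becomes once its rotations are homotopically trivialized. In the plane the answer is a hypercommutative algebra. We find the answer in every dimension $N\geq2$ and for every compact group of rotations, together with explicit formulas for the operations.

We begin with the objects involved. Let $G$ be a compact Lie group and $V$ an orthogonal representation of dimension $N\geq 2$. The group acts on the operad $\D_V$ of little discs in $V$, and the semi-direct product $\D_V\rtimes G$ is the operad of $G$-framed little discs. We write $\Q_V$ for its homotopy quotient by $G$, that is, for the homotopy pushout of operads $*\leftarrow G\to\D_V\rtimes G$.

For $G=SO(2)$ and $V=\RR^2$, the framed operad has homology $\BV$. Drummond-Cole~\cite{Dru} identified $\Q_V$ with the operad of moduli spaces of stable genus $0$ curves, whose homology is $\Hycomm$. On the algebraic side, Drummond-Cole and Vallette~\cite{DV} related $\Hycomm$ to the minimal model of $\BV$, and Khoroshkin, Markarian and Shadrin~\cite{KMS} wrote down a quasi-isomorphism $\Hycomm\to\BV/\Delta$ in terms of Givental graphs. These results have been extended to higher genus~\cite{OV} and to operators $\Delta$ of higher order~\cite{DST}. The work closest to ours is that of Dotsenko, Hoefel, Shadrin and Solomadin~\cite{DHSS}. They treat the diagonal action of $S^1$ on $\mathbb{C}^d$ and show that the homotopy quotient is represented by the operad of Chen--Gibney--Krashen spaces. In all of these papers the group is the circle. In particular, they do not cover the usual framed little $N$-discs operad for any $N>2$.

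Our main result removes the restrictions on the group and on the dimension, and it decides for which coefficients the quotient is represented by its homology.

\begin{theorem*}
Let $G$ be a compact Lie group, $V$ an oriented representation of dimension $N\geq2$, and $\kk$ a field. The dg operad $C_\bullet(\Q_V;\kk)$ is formal if and only if $\kk$ has characteristic zero. Over $\RR$ it is quasi-isomorphic to the operad $\Hycomm_V$ of Definition~\ref{def:hycomm}.
\end{theorem*}

The operad $\Hycomm_V$ depends only on $N$, the ring $R=H^\bullet(BG)$, and one characteristic class of $V$. When the Euler class is nonzero, {\bf Theorem~\ref{thm:main}} gives a closed formula for its generators. For the groups $SO(2d)$, $U(d)$ and $Sp(d)$, {\bf Theorem~\ref{thm:BV}} turns this formula into a quasi-isomorphism $\Hycomm_V\to\BV_V/\Delta$, and the case $SO(2)$ is the main theorem of~\cite{KMS}. The statement in positive characteristic is {\bf Theorem~\ref{thm:charp}}.

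The proof rests on viewing the homotopy quotient as a derived Weil restriction from $R$ to $\kk$. We compute this restriction by Koszul duality. The topological input is the equivariant model of little discs due to Khoroshkin and Willwacher~\cite{KW1}; see also~\cite{BCH}. The algebraic input is Getzler's work on the gravity operad~\cite{Ge1,Ge2}. Our formula for the generators adapts Barannikov's construction of flat coordinates~\cite{Bar}, with the Euler class in the role of the formal parameter. For $G=S^1$, the families of commutative products used below already occur in~\cite{DST,DHSS}, and~\cite{DHSS} relates them to Stanley--Reisner rings.

In characteristic $\ell>0$ it was known that the unframed little $2$-discs operad is not formal, and that the operad of stable genus $0$ curves is formal up to degree $2(\ell-2)$; see~\cite[Examples 6.18, 6.19]{EH}. Our obstruction compares the two operations of arity $2\ell$ that enter Wilkins' quantum Cartan relation~\cite{Wi}.

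The results have three limitations. The identification of $C_\bullet(\Q_V)$ with $\Hycomm_V$ is proved over $\RR$, since the model of~\cite{KW1} is real. For a general nonzero Euler class we give minimal generators and a presentation of the cohomology rings, but no list of operadic relations. Finally, we do not treat non-orientable representations in characteristic zero; for $O(1)$ acting on the line the quotient is known not to be formal~\cite{KW2}.

\subsection{Outline of the paper}
Section~\ref{sec:formula} contains the definitions, the formula and the precise statements. Section~\ref{sec:action} translates the topological problem into algebra. In Section~\ref{sec:bar} we build a chain of quasi-isomorphisms from $C_\bullet(\Q_V)$ to its homology, and in Section~\ref{sec:cocycles} we find the cycles that represent this homology. Section~\ref{sec:BV} makes the comparison with $\BV/\Delta$. Section~\ref{sec:charp} deals with positive characteristic and can be read directly after Section~\ref{sec:top}.

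\section{An explicit formula}\label{sec:formula}

Until Section~\ref{sec:charp}, the field $\kk$ has characteristic zero and $V$ is oriented. The grading is homological, so cohomology sits in non-positive degrees, and $(-)^\vee$ is the graded dual. Operads have no operations of arity zero, and we take $\D_V(1)$ to be a point.

A \emph{tree} is a rooted tree with labelled leaves in which every vertex has at least two inputs. We write $|T|$ for the number of vertices of $T$, and $l(v)$ for the number of leaves above a vertex $v$. For a collection $X$, the symbol $X(v)$ means $X$ evaluated on the set of inputs of $v$.

\subsection{Families of operations}
Put $R=H^\bullet(BG;\kk)$ and $C=R^\vee$. Let $R_+$ be the augmentation ideal and $C_+=R_+^\vee$. The ring $R$ consists of the invariants of a finite group in a polynomial ring on even generators, so it is a domain. For even $N$, let $e\in R$ be the Euler class of $V$ and put $\pp=0$. For odd $N$, let $\pp\in R$ be the top Pontryagin class of $V$ and put $e=0$.

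The operad $\Gerst_N=H_\bullet(\D_V)$ is generated by a commutative product $m(x,y)=xy$ and a Lie bracket $b(x,y)=[x,y]$ of degree $N-1$. Let $\P$ be the $R$-linear dg operad generated by $m$ and $b$, with the same symmetries and the same Jacobi and Leibniz relations as in $\Gerst_N$, and with
\begin{equation}\label{eq:P}
(xy)z-x(yz)=\pp\,[y,[x,z]],\qquad dm=e\,b,\qquad db=0 .
\end{equation}
For even $N$ we have $\P=(R\otimes\Gerst_N,\,e\d)$, where $\d$ is the derivation with $\d m=b$ and $\d b=0$. For odd $N$ we get the operad of Livernet and Loday, whose relations express the associativity of $m+\sqrt{\pp}\,b$; see~\cite{MR}.

In both cases $\P/R_+\P=\Gerst_N$, and $\P(n)$ is a free $R$-module. For odd $N$ it suffices to check freeness over the polynomial ring $\kk[\pp]$. There $\P(n)$ has $n!$ generators by Nakayama's lemma, and its generic rank is $n!$.

For a dg operad $\O$ over $\kk$, let $\widehat\O=\Hom(C,\O)$. This is the $R$-linear operad of formal series with coefficients in $\O$. The functor $\O\mapsto\widehat\O$ has a left adjoint $\Res=\Res_R$, the \emph{Weil restriction}. It takes the free operad on $R\otimes X$ to the free operad on $C\otimes X$. Thus $\Res(\P)$ is generated by the coefficients of two series $m,b\in\Hom(C,\Res(\P)(2))$, and its relations and differential are obtained by expanding those of $\P$.

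For even $N$ the operad $\Res(\P)$ is graded by the number $w$ of brackets. The differential raises $w$ by one, and the part with $w=0$ is $\Res(R\otimes\Com)$.

\subsection{The operad $\Hycomm_V$}
Let $R^{\otimes T}$ be the tensor product of copies of $R$ indexed by the vertices of a tree $T$. We write $r(z_v)$ for an element $r\in R$ placed in the factor $v$. Contracting an internal edge $\epsilon$ gives a map $R^{\otimes T}\to R^{\otimes T/\epsilon}$, which multiplies two factors.

A \emph{piecewise polynomial} is a family $f_T\in R^{\otimes T}$, indexed by the binary trees with $n$ leaves, such that $f_T$ and $f_{T'}$ have the same image whenever $T/\epsilon=T'/\epsilon'$. Such families form a ring $\PP_n$. The compatibility conditions are dual to the associativity relations, so
\[
\Res(R\otimes\Com)(n)=\PP_n^\vee .
\]
Let $i\wedge j$ be the vertex at which the paths from the leaves $i$ and $j$ to the root meet. The family $e_{ij}=e(z_{i\wedge j})$ is a piecewise polynomial, and so is $r(z_\rt)$ for every $r\in R$.

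\begin{definition}\label{def:hycomm}
If $e\neq0$, we put
\[
\Hycomm_V(n)=\bigl(\PP_n/(e_{ij}\colon 1\leq i<j\leq n)\bigr)^\vee\subset\Res(\P)(n).
\]
If $e=0$, we put $\Hycomm_V=\Res(\P)$. In both cases $\theta\colon\Hycomm_V\to\Res(\P)$ denotes the inclusion.
\end{definition}

\subsection{The generators}\label{sec:generators}
Suppose that $e\neq0$. Put $A=R/(e)$, and choose a graded complement $A'$ to $eR$ in $R$. For $\O=\Res(\P)$, every element of $\widehat\O[e^{-1}]$ is uniquely a Laurent series in $e$ whose coefficients lie in $A'\widehat\otimes\,\O=\Hom(A'^\vee,\O)$. Let $[-]_+$ be the projection onto the non-negative powers of $e$.

Denote by $m_k\in\widehat\O(k)$ the iterated product of $k$ arguments. We evaluate a tree from its leaves down to its root by the following rules:
\begin{itemize}
\item a vertex with $k$ inputs applies the operation $e^{1-k}m_k$;
\item an internal edge applies $-[-]_+$ to the value of the subtree above it;
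\item the root extracts the coefficient of $e^{-1}$.
\end{itemize}
Let $\theta_n\in A'\widehat\otimes\,\O(n)$ be the sum of the values of all trees with $n$ leaves. It has degree $N(n-2)$.

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group and $V$ an oriented representation of dimension $N\geq2$.
\begin{enumerate}
\item $\Hycomm_V$ is a suboperad of $\Res(\P)$ with zero differential, and $\theta$ is a quasi-isomorphism.
\item If $e\neq0$, the coefficients of the series $\theta_n$, $n\geq2$, with respect to a homogeneous basis of $A'$ form a minimal system of generators of $\Hycomm_V$.
\item For $\kk=\RR$, the dg operads $C_\bullet(\Q_V)$ and $\Res(\P)$ are quasi-isomorphic. The operad $C_\bullet(\Q_V)$ is formal over every field of characteristic zero.
\end{enumerate}
\end{theorem}

\subsection{The quasi-isomorphism to $\BV_V/\Delta$}\label{sec:BVdef}
Suppose now that $G$ is connected and that $e$ is one of the polynomial generators of $R$. We write $R=\kk[z_1,\dots,z_r]$ with $z_1=e$, and take $A'=A=\kk[z_2,\dots,z_r]$. The defining representations of $SO(2d)$, $U(d)$ and $Sp(d)$ are of this kind.

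The ring $\Lambda=H_\bullet(G)$ is the exterior algebra on dual generators $\Delta_1,\dots,\Delta_r$. The homology of the framed operad is $\BV_V=\Gerst_N\rtimes\Lambda$, where $\Delta_1$ acts on $\Gerst_N$ by $\d$ and the other $\Delta_i$ act by zero; compare~\cite{SW}. We denote its product and bracket by $\bar m$ and $\bar b$.

Put $\Delta(z)=\sum z_i\Delta_i$. Following~\cite{KMS}, define $\BV_V/\Delta$ by freely adjoining to $\BV_V$ the unary coefficients of a series of degree zero,
\[
\Phi=1+\sum_{\alpha\neq0}\Phi_\alpha z^\alpha,\qquad d\Phi=\Phi\,\Delta(z).
\]
The operadic commutator of $\Delta(z)$ with $\bar m$ is $e\bar b$, and its commutator with $\bar b$ is zero. Hence the formulas
\[
m\mapsto\Phi\circ\bar m\circ(\Phi^{-1},\Phi^{-1}),\qquad b\mapsto\Phi\circ\bar b\circ(\Phi^{-1},\Phi^{-1})
\]
define a morphism of dg operads $\kappa\colon\Res(\P)\to\BV_V/\Delta$. Let $\Hycomm_N$ be the usual hypercommutative operad, regraded so that its $n$-ary generator has degree $N(n-2)$.

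\begin{theorem}\label{thm:BV}
Under these assumptions, $\kappa\theta\colon\Hycomm_V\to\BV_V/\Delta$ is a quasi-isomorphism. The series $\theta_n$ satisfy the hypercommutative relations over $A$ and induce an isomorphism
\[
\Res_A(A\otimes\Hycomm_N)\simeq\Hycomm_V .
\]
For $G=SO(2)$ and $V=\RR^2$, the map $\kappa\theta$ is the quasi-isomorphism of~\cite{KMS}.
\end{theorem}

\subsection{Examples}
For $G=SO(2)$, write $\Phi=\exp(\phi_1z+\phi_2z^2+\cdots)$. Then $\kappa(\theta_2)=\bar m$, and the four trees with three leaves give
\[
\kappa(\theta_3)=\phi_1(x_1x_2x_3)+\sum_{\text{cyclic}}\bigl(x_1x_2\,\phi_1(x_3)-x_1\,\phi_1(x_2x_3)\bigr).
\]

For $G=SO(2d)$, a $\Hycomm_V$-algebra is a formal family of hypercommutative structures on a fixed space. The parameters are the Pontryagin classes $p_1,\dots,p_{d-1}$.

For $G=SO(2d+1)$, a $\Hycomm_V$-algebra is a formal family of associative products $m+\sqrt{p_d}\,b$, with $m$ symmetric and $b$ skew-symmetric, over $p_1,\dots,p_d$. Here $\Q_V$ is formal although the framed operad itself is not~\cite{KW1}.

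The case of~\cite{DHSS} is $R=\kk[z]$, $e=z^d$. The coordinate torus acting on $\mathbb{C}^d$ gives $R=\kk[z_1,\dots,z_d]$ and $e=z_1\cdots z_d$.

\section{Group action}\label{sec:action}

\subsection{Homotopy quotient of topological operads}\label{sec:top}
We regard $G$ as an operad concentrated in arity one. Every operad receives the trivial morphism from $G$, and this defines a functor from operads to operads under $G$. The homotopy quotient is its derived left adjoint, namely the homotopy pushout along $G\to *$.

\begin{lemma}\label{lem:colim}
The operad $\Q_V$ is the homotopy colimit of the diagram of operads over $BG$ defined by the action of $G$ on $\D_V$.
\end{lemma}

\begin{proof}
Consider operads with a $G$-action, with weak equivalences and fibrations defined on the underlying operads. They model diagrams of operads over $BG$. The functor $\O\mapsto\O\rtimes G$ to operads under $G$ preserves weak equivalences. It is left Quillen, because its right adjoint keeps the underlying operad and lets $G$ act by conjugation. Compose this adjunction with the one that defines the homotopy quotient. The composite right adjoint equips an operad with the trivial action, so its derived left adjoint is the homotopy colimit over $BG$.
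\end{proof}

\subsection{Homotopy quotient and Weil restriction}
We now use the language of $\infty$-categories. In characteristic zero, dg operads model operads in the derived category. The commutative algebra of cochains on $BG$ is formal, and we identify it with $R$.

The homotopy invariants $(-)^{hG}$ form a functor from diagrams of complexes over $BG$ to $R$-modules. It has a symmetric monoidal left adjoint $\loc$, and this adjunction passes to operads. The functor $\O\mapsto\widehat\O$ preserves surjections and quasi-isomorphisms, so $\Res$ is left Quillen.

\begin{proposition}\label{prop:weil}
Let $\D$ be an operad in $G$-spaces, and let $\M$ be a cofibrant quasi-free $R$-linear operad with generators in non-negative degrees. An equivalence $C_\bullet(\D)\simeq\loc(\M)$ of operads over $BG$ induces a natural equivalence $C_\bullet(\hocolim_{BG}\D)\simeq\Res(\M)$.
\end{proposition}

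\begin{proof}
The chain functor on operads is a left adjoint, so it commutes with homotopy colimits. Let $\O$ be a non-negatively graded dg operad whose components are bounded complexes, with the trivial action of $G$. Since $BG$ has finite type, the natural map $R\otimes\O\to\O^{hG}$ is an equivalence. Also $R\otimes\O=\widehat\O$. Therefore
\[
\Map\bigl(C_\bullet(\hocolim\nolimits_{BG}\D),\O\bigr)\simeq\Map_{BG}(\loc\M,\O)\simeq\Map_R(\M,\widehat\O)\simeq\Map(\Res(\M),\O),
\]
naturally in $\O$. Every non-negatively graded operad is the homotopy limit of its aritywise truncations, so the two outer terms agree for all such $\O$. Both source operads are non-negatively graded, and the Yoneda lemma applies.
\end{proof}

\subsection{An equivariant model of little discs}
Kontsevich's Hopf cooperad $\mathsf{Graphs}_N$ is spanned by graphs with external and internal vertices. Its differential lowers the number of internal vertices by one. The projection $\mathsf{Graphs}_N\to\Gerst_N^\vee$, which kills all graphs with internal vertices, is a quasi-isomorphism~\cite{LV}. We use the following result; for $N=2$ see also~\cite{GS}.

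\begin{statement}[{\cite[Theorem 1.6]{KW1}}]\label{st:KW}
Let $\kk=\RR$ and $G=SO(N)$. As a homotopy Hopf cooperad under $R$, the equivariant cochains of $\D_V$ are quasi-isomorphic to $R\otimes\mathsf{Graphs}_N$, with the differential twisted by a Maurer--Cartan element of the graph complex. For even $N$ this element is $-e$ times the tadpole graph. For odd $N$ it is a power series in $\pp$, without constant term, whose coefficients are multiples of graphs with two vertices.
\end{statement}

\begin{proposition}\label{prop:model}
For $\kk=\RR$ and any compact $G$, there is an equivalence $C_\bullet(\D_V)\simeq\loc(\P)$.
\end{proposition}

\begin{proof}
Both sides are pulled back along $BG\to BSO(N)$. The induced map of cochains is formal, because $H^\bullet(BSO(N))$ is a free algebra. So we may assume that $G=SO(N)$. This group is connected, hence $C_\bullet(\D_V(n))$ is a finite extension of constant diagrams. It is therefore recovered by $\loc$ from its homotopy invariants, and these are $R$-linearly dual to the equivariant cochains. It remains to show that the cooperad of Statement~\ref{st:KW} is quasi-isomorphic to the $R$-linear dual of $\P$.

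Let $N$ be even. The tadpole acts on a graph by summing over the removals of one edge. The projection to $\Gerst_N^\vee$ takes this operator to the transpose of $\d$, up to a normalization that we absorb into $b$. The filtration by powers of $R_+$ shows that the projection stays a quasi-isomorphism after the twist.

Let $N=2d+1$. The twisted differential still lowers the number of internal vertices by exactly one. By the same filtration, the cohomology is concentrated in the part without internal vertices, and it is free over $R$ with reduction $\Gerst_N^\vee$. So the cooperad projects quasi-isomorphically onto its cohomology. Let $\P'$ be the $R$-linear dual of this cohomology.

The module $\P'(2)$ has a basis consisting of a symmetric lift $m$ of the class of a point and half the fundamental class $b$ of the sphere in $V$. Restrict to $SO(2d)$. This extends scalars to $R[\hbar]$, where $\hbar$ is the Euler class and $\hbar^2=\pp$. The fixed line gives a morphism from the associative operad to $R[\hbar]\otimes_R\P'$. The two fixed points of the sphere are exchanged by the transposition, and by the localization formula their classes differ by $2\hbar b$. Hence $m+\hbar b$ is associative. Since $\P'$ is torsion-free, $m$ and $b$ satisfy the relations of $\P$. The resulting map $\P\to\P'$ is a map of free modules and an isomorphism modulo $R_+$, so it is an isomorphism.
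\end{proof}

\section{Bar complexes and the main diagram}\label{sec:bar}

\subsection{Bar complexes over a smaller ring}
Let $B$ be $R$ or $A$, with augmentation ideal $B_+$. Let $\K$ be a graded $B$-linear operad with $\K(1)=B$ whose components are free of finite rank, and put $\K_0=\K/B_+\K$. We write $\Bar(\K)$ for the bar complex \emph{over $\kk$} of the operad $\kk\oplus\bigoplus_{n\geq2}\K(n)$.

\begin{lemma}\label{lem:filtration}
The complex $\Bar(\K)(n)$ has a filtration, finite in each degree, whose associated graded complex is
\[
\bigoplus_T B\otimes B_+^{\otimes(|T|-1)}\otimes\bigotimes_{v\in T}\Bar(\K_0)(v),
\]
where $T$ runs over the trees with $n$ leaves. Suppose in addition that $\K$ has a $B$-linear weight grading for which $\K_0$ is Koszul. Then the homology of $\Bar(\K)$ is concentrated on trees all of whose vertices have weight one. As a graded space, it is given by the same sum with $\K_0^{\ac}$ in place of $\Bar(\K_0)$.
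\end{lemma}

\begin{proof}
Choose homogeneous equivariant splittings $\K(n)=B\otimes\K_0(n)$. Define the \emph{height} of a tree with labels $r_v\otimes x_v$ to be $\sum_v|r_v|\,l(v)$, where $|r_v|\geq0$ is the cohomological degree.

Contracting the edge below a vertex $v$ moves $r_v$ to a vertex with strictly more leaves above it. The composition may also produce an extra factor from $B_+$. So the differential never lowers the height. It preserves the height exactly when $r_v$ is a scalar and the composition is taken in $\K_0$.

Filter by height. In the associated graded complex, the edges below the vertices with $r_v\in B_+$ are never contracted. These edges are the internal edges of a tree $T$, and the pieces between them form the complexes $\Bar(\K_0)(v)$. Each piece carries one label from $B$, at its lowest vertex, and this label lies in $B_+$ unless the piece contains the root. This proves the first claim.

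In the Koszul case, the first page of the spectral sequence is concentrated where the total weight equals the number of vertices. The differential changes the difference of these two numbers by one, so the spectral sequence degenerates.
\end{proof}

\subsection{The Koszul resolution}
The operad $\Gerst_N$ is Koszul. Up to an operadic suspension it is its own Koszul dual, and the duality exchanges the product and the bracket~\cite{GJ}.

Ignore the differential of $\P$ for a moment. In each arity, its bar complex over $R$ is a finite complex of free modules of finite rank. Modulo $R_+$, the homology is concentrated on binary trees. By Nakayama's lemma the complex is the direct sum of a contractible complex and a free module $\P^{\ac}(n)$, supported on binary trees, with reduction $\Gerst_N^{\ac}(n)$. The differential of $\P$ acts on the cooperad $\P^{\ac}$. The $R$-linear cobar complex $\Omega\P^{\ac}$ is then a cofibrant resolution of $\P$ with generators in non-negative degrees.

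Put $\K=\Hom_R(\P^{\ac},R)$. By the description of $\Res$ on free operads,
\begin{equation}\label{eq:dual}
\Res(\Omega\P^{\ac})=\Bar(\K)^\vee .
\end{equation}

\begin{proposition}\label{prop:res}
The projection $\pi\colon\Res(\Omega\P^{\ac})\to\Res(\P)$ is a quasi-isomorphism. There is an isomorphism of graded spaces
\begin{equation}\label{eq:size}
\Res(\P)(n)\simeq\bigoplus_T C\otimes C_+^{\otimes(|T|-1)}\otimes\bigotimes_{v\in T}\Gerst_N(v),
\end{equation}
and for even $N$ it preserves the number of brackets.
\end{proposition}

\begin{proof}
The complex~\eqref{eq:dual} is a double complex. One differential splits a vertex, and the other comes from the differential of $\P$. Apply Lemma~\ref{lem:filtration} to $\K$, with the arity minus one as the weight. It shows that the homology of the first differential is concentrated on binary trees and has the size~\eqref{eq:size}. This homology is the free operad on the coefficients of $m$ and $b$ modulo the coefficients of the relations of $\P$, which is $\Res(\P)$. The double complex is bounded in each arity, so $\pi$ is a quasi-isomorphism for the total differential as well.
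\end{proof}

Together with Lemma~\ref{lem:colim} and Propositions~\ref{prop:weil} and~\ref{prop:model}, this gives the first two links of the main diagram:
\begin{equation}\label{eq:diagram}
C_\bullet(\Q_V;\RR)\;\simeq\;\Res(\Omega\P^{\ac})\;\xrightarrow{\ \pi\ }\;\Res(\P)\;\xleftarrow{\ \theta\ }\;\Hycomm_V .
\end{equation}
If $e=0$, then $\Res(\P)$ has zero differential and $\theta$ is the identity. From here to the end of Section~\ref{sec:BV} we assume that $e\neq0$. In particular, $N$ is even.

\subsection{The gravity operad}
Getzler proved the following for $N=2$. Any other even $N$ differs from that case by an even regrading.

\begin{statement}[\cite{Ge1,Ge2}]\label{st:getzler}
The differential $\d$ is acyclic on $\Gerst_N(n)$ for $n\geq2$. Its kernel is the gravity operad $\Grav$. With the number of brackets as the weight, $\Grav$ is Koszul. Up to suspension, its Koszul dual is $\Hycomm_N$.
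\end{statement}

\begin{proposition}\label{prop:vanish}
The homology $H$ of $\Res(\P)$ is concentrated in $w=0$. It has an operadic filtration, finite in each arity, whose associated graded operad is $\Res_A(A\otimes\Hycomm_N)$. In particular, $H$ is generated by a collection whose $n$-ary part is $A^\vee$ with degrees raised by $N(n-2)$.
\end{proposition}

\begin{proof}
The transpose of $dm=eb$ takes the dual of $b$ to $e$ times the dual of $m$. By self-duality, $\K=(R\otimes\Gerst_N,\pm e\d)$ up to suspension. The class $e$ is not a zero divisor. So in arities $n\geq2$ the cycles of $\K$ are $R\otimes\Grav$, the boundaries are $eR\otimes\Grav$, and the homology operad is $A\otimes\Grav$.

Give the weight $w=1-\beta$ to a vertex of~\eqref{eq:dual} that is dual to an element of $\K$ with $\beta$ brackets. Both differentials raise the total $w$ by one. On binary trees $w$ counts the vertices labelled by $b$, so $\pi$ preserves $w$.

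Filter~\eqref{eq:dual} by the number of vertices. We obtain a spectral sequence of operads with first page $\Bar(A\otimes\Grav)^\vee$. By Lemma~\ref{lem:filtration} and Statement~\ref{st:getzler}, the second page is concentrated on trees with $\beta=1$ at every vertex. There $w=0$, so the spectral sequence degenerates. The first page is $\Res_A$ of the Koszul resolution of $A\otimes\Hycomm_N$. Hence the second page is $\Res_A(A\otimes\Hycomm_N)$, as in the proof of Proposition~\ref{prop:res}. Lifts of its generators generate $H$.
\end{proof}

\section{Explicit cycles}\label{sec:cocycles}

There are no boundaries with $w=0$. By Proposition~\ref{prop:vanish}, the homology $H$ is therefore the suboperad of cycles in $\Res(R\otimes\Com)$, and its inclusion in $\Res(\P)$ is a quasi-isomorphism. In this section we identify these cycles.

\subsection{Relations in cohomology}

\begin{proposition}\label{prop:keel}
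We have $H(n)=\Hycomm_V(n)$.
\end{proposition}

\begin{proof}
A linear functional on the part of $\Res(\P)(n)$ with $w=1$ is a family of elements of $R^{\otimes U}$ that annihilates the relations. The family is indexed by the binary trees $U$ with one marked vertex $u$, which carries the bracket.

For $f\in\PP_n$, let $f\omega_{ij}$ be the family equal to $f_U$ if $u=i\wedge j$, and to zero otherwise. It annihilates the associativity relations, because $f$ is piecewise polynomial and reassociating two products does not affect the condition $u=i\wedge j$. Now take a Leibniz relation $[x,yz]-[x,y]z-[x,z]y$ inside a tree. If one of $i,j$ lies above $x$ and the other lies above $y$ or $z$, then the first term and exactly one other term contribute, and they cancel. Otherwise no term contributes. Thus $f\omega_{ij}$ is a functional on $\Res(\P)(n)$. Since $dm=eb$, we have
\[
\langle d\alpha,f\omega_{ij}\rangle=\langle\alpha,e_{ij}f\rangle\qquad\text{for }\alpha\in\PP_n^\vee .
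\]
It remains to show that the functionals $f\omega_{ij}$ span the dual of the part with $w=1$.

Identify a vertex with the set $S$ of leaves above it. For $r\in R$ and a proper subset $S$ with at least two elements, define $\delta_S(r)$ as follows. On a tree in which $S$ is a vertex with parent $S'$, it equals $r(z_S)-r(z_{S'})$. On all other trees it is zero. This family is piecewise polynomial, since it restricts to zero when the edge below $S$ is contracted.

Fix a homogeneous basis of $R$ containing $1$, and consider the following data:
\begin{itemize}
\item a tree $T$ with a basis element $r_S$ at each vertex $S$, where $r_S\neq1$ away from the root;
\item a vertex of $T$ and an unordered pair of its inputs.
\end{itemize}
By~\eqref{eq:size}, these data index a basis of the part with $w=1$. For each datum, pick leaves $i$ and $j$ above the two chosen inputs and form the functional
\[
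r_\rt(z_\rt)\prod_{S\neq\rt}\delta_S(r_S)\cdot\omega_{ij}.
\]
It has the degree prescribed by~\eqref{eq:size}, so it is enough to prove that these functionals are linearly independent.

Consider their components of least height, in the sense of Lemma~\ref{lem:filtration}. Such a component equals $\prod_{S\in T}r_S(z_S)$ on the pairs $(U,u)$ for which $U$ refines $T$ and $u=i\wedge j$, and it is zero elsewhere. This monomial determines $T$ and its labels. With these fixed, take a refinement $U$ in which the two chosen inputs are joined directly at a vertex $u$. No other choice of a pair of inputs contributes on $(U,u)$. So the components of least height are independent, and hence so are the functionals.
\end{proof}

\subsection{The series $\theta_n$ are cycles}
We rewrite the sum over trees as a recursion. Put $q_I=\mathrm{id}$ for $|I|=1$. For a finite set $I$, let
\begin{equation}\label{eq:J}
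J_I=\sum_{k\geq1}\ \sum_{\{I_1,\dots,I_k\}}e^{1-k}\,m_k(q_{I_1},\dots,q_{I_k}),
\end{equation}
where the inner sum runs over the unordered partitions of $I$ and $m_1=\mathrm{id}$. The term with $k=1$ is $q_I$. For $|I|\geq2$ we define $q_I\in\widehat\O(I)$ recursively by the condition $[J_I]_+=0$. Unwinding the recursion shows that $\theta_n$ is the coefficient of $e^{-1}$ in $J_n=J_{\{1,\dots,n\}}$.

\begin{lemma}\label{lem:cycle}
We have $dJ_I=0$. In particular, the coefficients of $\theta_n$ belong to $H$.
\end{lemma}

\begin{proof}
Put $E_I=dq_I+\sum_{\{I',I''\}}b(q_{I'},q_{I''})$, with the sum over the partitions of $I$ into two blocks. The Leibniz relation gives
\[
dm_k(x_1,\dots,x_k)=e\sum_{i<j}m_{k-1}\bigl(b(x_i,x_j),x_1,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_k\bigr).
\]
Differentiating~\eqref{eq:J}, we obtain
\[
dJ_I=\sum e^{1-k}\,m_k(E_{I_1},q_{I_2},\dots,q_{I_k}),
\]
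where the sum runs over the partitions of $I$ with a distinguished block $I_1$.

We prove $E_I=0$ by induction on $|I|$. It is clear for $|I|=1$. If it holds for all smaller sets, then $dJ_I=E_I$. The right-hand side contains no negative powers of $e$. The left-hand side contains only negative powers, because $d$ commutes with $[-]_+$. So both sides vanish.
\end{proof}

\begin{proposition}\label{prop:gen}
The coefficients of the series $\theta_n$ generate $H$ minimally.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:vanish}, it suffices to show that the coefficients of $\theta_n$ are linearly independent modulo decomposable elements. We pair them with the piecewise polynomials $f_a=(e^{n-2}a)(z_\rt)$ for $a\in A'$. For operations $\alpha$ and $\beta$ of arity at least two,
\begin{equation}\label{eq:root}
\langle\alpha\circ_i\beta,r(z_\rt)\rangle=\langle\alpha,r(z_\rt)\rangle\,\langle\beta,1\rangle .
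\end{equation}

In a binary tree with $k$ leaves, some leaf $j$ satisfies $1\wedge j=\rt$. Hence $\prod_{j=2}^k(e(z_\rt)-e_{1j})=0$ in $\PP_k$, and $e(z_\rt)^{k-1}$ lies in the ideal generated by the $e_{ij}$. By~\eqref{eq:root} and Proposition~\ref{prop:keel}, the element $f_a$ vanishes on the decomposable elements of $H(n)$.

On the other hand, $\langle m_k,r(z_\rt)\rangle=r$ for $k\geq2$. Induction in~\eqref{eq:J} gives $\langle q_I,1\rangle=-[e^{1-|I|}]_+=0$ for $|I|\geq2$. So among the terms of $J_n$ with $k\geq2$, only the one with $k=n$ pairs nontrivially with $f_a$. It gives $e^{1-n}e^{n-2}a=e^{-1}a$. Thus $\langle\theta_n,f_a\rangle=a$ for all $a\in A'$, which proves the independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is trivial for $e=0$, and for $e\neq0$ it follows from Propositions~\ref{prop:vanish} and~\ref{prop:keel}. Part (2) is Proposition~\ref{prop:gen}. Diagram~\eqref{eq:diagram} now consists of quasi-isomorphisms, so $C_\bullet(\Q_V;\RR)$ is formal. For operads that are trivial in arity one and have homology of finite type, formality does not depend on the choice of a field of characteristic zero~\cite{GNPR}. This proves part (3).
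\end{proof}

\begin{corollary}
If $e\neq0$, there is a ring isomorphism $H^\bullet(\Q_V(n);\RR)\simeq\PP_n/(e_{ij})$.
\end{corollary}

\begin{proof}
Let $\Q'=\hocolim_{BG}\Com$. The proofs of Propositions~\ref{prop:weil} and~\ref{prop:res} apply to $\Com$ and give $H^\bullet(\Q'(n))=\PP_n$. This is an equality of rings, since $f_T$ is the pullback of $f$ along the composition map $(BG)^{|T|}\simeq\Q'(2)^{|T|}\to\Q'(n)$. For even $N$, the equivalence of Proposition~\ref{prop:model} comes from maps of Hopf cooperads under $R$, so it commutes with the maps to $\Com$. Hence $\Q_V\to\Q'$ induces on homology the inclusion $\Hycomm_V(n)\subset\PP_n^\vee$.
\end{proof}

\section{Comparison with $\BV/\Delta$}\label{sec:BV}

We keep the assumptions of Section~\ref{sec:BVdef}, and write $\star$ for the free product of operads. The proof of the next proposition is a version in several variables of the equivariant cobar argument of~\cite{KMS}.

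\begin{proposition}\label{prop:kappa}
The morphism $\kappa$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $(\M,d_\M)$ be the Koszul resolution of $\Gerst_N$, and let $X$ be its collection of generators. The derivation $\d$ acts on $X$. So $\Lambda$ acts on $\M$, and $\Omega\P^{\ac}=(R\otimes\M,d_\M+e\d)$. For $x\in X$, let $x(z)=\sum_\alpha x_\alpha z^\alpha$ be the series of the corresponding elements of $C\otimes X$. Let $\W$ be the free product of $\Lambda$ with the free operad on $C\otimes X$, equipped with the differential
\[
dx(z)=(d_\M x)(z)+e\,(\d x)(z)-\{\Delta(z),x(z)\}.
\]
Here the braces denote the operadic commutator.

\emph{Step 1.} The substitution $x(z)\mapsto x$ defines a morphism $\W\to\M\rtimes\Lambda$. We claim that it is a quasi-isomorphism. The operad $\W$ is spanned by trees with labels $x_\alpha$ at the vertices and monomials of $\Lambda$ on all edges, including the leaves and the root. Filtering by the number of vertices removes $d_\M$ on both sides.

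Next, give the weight $l(v)$ to each variable $z_i$ counted by the multi-index at $v$, and to each $\Delta_i$ on the output of $v$. Give the weight $1$ to each $\Delta_i$ on a leaf. The term $e\d$ lowers the total weight, and so do the terms that put $\Delta_i$ on an input. The terms that put $\Delta_i$ on the output preserve it. The associated graded complex therefore has one Koszul complex $\Lambda\otimes C\simeq\kk$ for each vertex. Its homology is spanned by the trees with all $\alpha=0$ and with the $\Delta_i$ on the leaves only. These trees map isomorphically to $\M\rtimes\Lambda$, which proves the claim.

It follows that $\W\to\BV_V$ is a quasi-isomorphism. Adjoin the generators $\Phi_\alpha$ on both sides and filter by their number. We find that $\W\star\kk\langle\Phi_\alpha\rangle\to\BV_V/\Delta$ is a quasi-isomorphism.

\emph{Step 2.} Make the triangular change of generators $\tilde x(z)=\Phi\circ x(z)\circ(\Phi^{-1},\dots,\Phi^{-1})$. Since $d\Phi=\Phi\Delta(z)$, the commutator disappears from the differential of $\tilde x(z)$. Hence
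\[
\W\star\kk\langle\Phi_\alpha\rangle=\Res(\Omega\P^{\ac})\star U,\qquad U=\Lambda\star\kk\langle\Phi_\alpha\rangle .
\]

We check that the augmentation ideal $U_+$ is acyclic. Put $\Phi_0=1$, and let $\lambda$ run over the monomials of $\Lambda$. Let $Y$ be the span of the elements $\Phi_\alpha\lambda\neq1$, and let $Y'$ be the span of those with $\alpha\neq0$. The complex $Y$ is the augmentation ideal of the Koszul complex $C\otimes\Lambda$, so it is acyclic. Multiplication identifies $U_+$ with $\bigoplus_{j\geq0}Y\otimes Y'^{\otimes j}$. The differential does not increase $j$, and each associated graded piece is a tensor product of complexes with the acyclic factor $Y$. So $U_+$ is acyclic.

Thus the inclusion of $\Res(\Omega\P^{\ac})$ in $\W\star\kk\langle\Phi_\alpha\rangle$ is a quasi-isomorphism. Its composite with the map of Step~1 is $\kappa\pi$, and Proposition~\ref{prop:res} completes the proof.
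\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
The first claim follows from Proposition~\ref{prop:kappa} and Theorem~\ref{thm:main}.

Let $G=SO(2)$ and $V=\RR^2$. The main theorem of~\cite{KMS} provides a quasi-isomorphism $\Hycomm\to\BV/\Delta$, and we write $\theta_n'$ for the image of the $n$-ary generator. Both $\theta'_n$ and $\kappa(\theta_n)$ are cycles of degree $2n-4$, and the homology in this arity and degree is one-dimensional. Both are built from $\bar m$ and the $\phi_i$ alone, and there are no nonzero boundaries of this form. So they are proportional.

For $n=2$ both equal $\bar m$. For $n\geq3$, consider the monomial $\phi_{n-2}(x_1\cdots x_n)$. In both formulas, every term coming from a tree with an internal edge contains some $\phi_i$ away from the root. The tree with one vertex contributes our monomial with coefficient $1$ in both cases. Hence $\theta_n'=\kappa(\theta_n)$.

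The map $\kappa$ is injective on $H$. So for $R=\kk[e]$ the elements $\theta_n$ satisfy the hypercommutative relations in $\Res(R\otimes\Com)$. In other words, these relations hold for every commutative associative product that is linear over $\kk[[e]]$. The degree of $e$ plays no role, as all operations involved are even.

For $R=A[e]$ the formula for $\theta_n$ is $A$-linear, so the same relations hold over $A$. We obtain a morphism $\Res_A(A\otimes\Hycomm_N)\to\Hycomm_V$. It is surjective by Proposition~\ref{prop:gen}. By Proposition~\ref{prop:vanish} the two sides have the same finite dimension in each arity and degree, so it is an isomorphism.
\end{proof}

\section{Positive characteristic}\label{sec:charp}

In this section $\kk$ has characteristic $\ell>0$, and $V$ need not be orientable. The following result completes the proof of the theorem stated in the introduction.

\begin{theorem}\label{thm:charp}
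For every compact Lie group $G$ and every representation $V$ of dimension $N\geq2$, the operad $C_\bullet(\Q_V;\kk)$ is not formal. In particular, the operad of moduli spaces of stable genus $0$ curves is not formal over any field of positive characteristic.
\end{theorem}

\subsection{The class at the output}
Let $Z$ be the operad with $Z(1)=*$ and $Z(n)=BG$ for $n\geq2$. The symmetric groups act trivially, and a composition keeps the label of its root operation. Each point of $BG$ defines a morphism $\Com\to Z$. By Lemma~\ref{lem:colim}, this family of morphisms gives a map
\[
\psi\colon\Q_V\to\hocolim\nolimits_{BG}\Com\to Z .
\]
We choose a model of $\Q_V$ on which $\psi$ is a strict morphism. Its restriction to the homotopy orbits $\D_V(n)_{hG}$ is the projection to $BG$.

Let $\Gamma=\mathbb{Z}/\ell$ permute $\ell$ inputs cyclically, and let $\rho$ be its reduced regular real representation. Choose a nonzero class $t\in H^2(B\Gamma;\kk)$. Let $F\in H^\bullet(BG\times B\Gamma;\kk)$ be the Euler class of $V\otimes\rho$. It is defined because $\rho$ has a complex structure when $\ell$ is odd. The restriction of $F$ to $B\Gamma$ is the $N$-th power of the Euler class of $\rho$. Hence
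\begin{equation}\label{eq:nonzero}
t^MF|_{B\Gamma}\neq0\qquad\text{for all }M\geq0 .
\end{equation}

\begin{lemma}\label{lem:local}
For large $M$, the class $t^M\psi^*F$ vanishes in $H^\bullet_\Gamma(\Q_V(\ell);\kk)$.
\end{lemma}

\begin{proof}
Taking the centres of the discs modulo translations gives a $(G\times\Gamma)$-equivariant map $\D_V(\ell)\to(V\otimes\rho)\setminus\{0\}$. So $\psi^*F$ vanishes on $\D_V(\ell)_{hG}$. It is therefore enough to show that a power of $t$ annihilates the $\Gamma$-equivariant cohomology of the cone of
\begin{equation}\label{eq:cone}
C_\bullet(\D_V(\ell))_{hG}\to C_\bullet(\Q_V(\ell)).
\end{equation}
Call a complex of $\kk[\Gamma]$-modules \emph{negligible} if it is built by finitely many extensions from complexes induced from the trivial group. The class $t$ acts by zero on the equivariant cohomology of an induced complex. So a power of $t$ annihilates that of a negligible one.

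Let $\O$ be a dg operad with $\O(1)=\kk$, and let $\Ind(\O)$ be its derived indecomposables. Filter a functorial quasi-free resolution of $\O$ by the number of vertices. This gives a natural finite filtration of $\O(\ell)$, whose graded pieces are the sums of $\bigotimes_{v\in T}\Ind(\O)(v)$ over the trees $T$ with a fixed number of vertices.

The group $\Gamma$ permutes the trees with at least two vertices freely. Indeed, the root of an invariant tree would split the $\ell$ leaves into blocks of equal size, which is impossible unless the blocks are single leaves. Hence the fibre of $\O(\ell)\to\Ind(\O)(\ell)$ is negligible. For $\O=C_\bullet(\D_V)$ the filtration and the decomposition by trees are compatible with $G$, so the fibre stays negligible after taking homotopy orbits.

Finally, $\Ind$ is a left adjoint. Lemma~\ref{lem:colim} then gives $\Ind(C_\bullet(\Q_V))\simeq\Ind(C_\bullet(\D_V))_{hG}$. So both sides of~\eqref{eq:cone} map compatibly to the same complex with negligible fibres, and the cone is negligible.
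\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
Since $N\geq2$, we have $\pi_0\D_V=\Com$, and hence $\pi_0\Q_V=\Com$ by Lemma~\ref{lem:colim}. Thus $\Com=H_0(\Q_V)$ is a suboperad of $H_\bullet(\Q_V)$.

Suppose that $C_\bullet(\Q_V)$ is formal. Then we obtain morphisms $\mu_n\colon\kk\to C_\bullet(\Q_V(n))$ in the derived categories of $\kk[S_n]$-modules. They represent the classes of points and are equivariantly compatible with the operadic compositions. Put $\nu_n=\psi_*\mu_n\colon\kk\to C_\bullet(BG)$.

Let $\Gamma$ act on the set $\Gamma\times\{1,2\}$ of $2\ell$ inputs through the first factor. In the derived category of $\kk[\Gamma]$-modules we have
\[
\mu_\ell\circ(\mu_2,\dots,\mu_2)=\mu_{2\ell}=\mu_2\circ(\mu_\ell,\mu_\ell).
\]
Apply $\psi$. A composition in $Z$ keeps the root factor and applies the augmentation to the others, and the augmentation takes each $\mu_n$ to the identity of $\kk$. So the left-hand side gives the restriction of $\nu_\ell$ to $\Gamma$. On the right-hand side, $\Gamma$ does not move the two inputs of the root operation. That side therefore gives the morphism $\kk\to C_\bullet(BG)$ defined by a base point of $BG$, with the trivial action of $\Gamma$.

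It follows that $y\circ\nu_\ell=y|_{B\Gamma}$ for every $y\in H^\bullet(BG\times B\Gamma)$, where $y$ is viewed as a morphism from $C_\bullet(BG)$ to a shift of $\kk$ in the same derived category. Take $y=t^MF$ with $M$ large. By Lemma~\ref{lem:local} we get $y\circ\nu_\ell=(\psi^*y)\circ\mu_\ell=0$, which contradicts~\eqref{eq:nonzero}.

The last claim of the theorem is the case $G=SO(2)$, $V=\RR^2$, by~\cite{Dru}.
\end{proof}

\end{document}
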